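\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\def\FM{{\mathbb{F}}}
\def\QM{{\mathbb{Q}}}
\def\RM{{\mathbb{R}}}
\def\ZM{{\mathbb{Z}}}
\def\Bb{{\mathbf B}}
\def\Cb{{\mathbf C}}
\def\Db{{\mathbf D}}
\def\Gb{{\mathbf G}}
\def\Lb{{\mathbf L}}
\def\Mb{{\mathbf M}}
\def\Sb{{\mathbf S}}
\def\Tb{{\mathbf T}}
\def\Ub{{\mathbf U}}
\def\Xb{{\mathbf X}}
\def\Zb{{\mathbf Z}}
\def\Gbt{{\tilde{\Gb}}}
\def\EC{{\mathcal{E}}}
\def\HC{{\mathcal{H}}}
\def\OC{{\mathcal{O}}}
\def\RC{{\mathcal{R}}}
\def\e{\varepsilon}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
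\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Gelfand-Graev endomorphism algebras at all primes]
{On Gelfand-Graev endomorphism algebras at all non-defining primes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We identify the endomorphism algebra of a Gelfand-Graev representation of a
finite reductive group with the ring of Brauer characters of the dual group,
inverting no prime other than the defining characteristic. We deduce the
conjectures of Bonnaf\'e and Kessar on the Curtis and Curtis-Shoji
homomorphisms in full generality.
\end{abstract}

\maketitle

Let $\FM$ be an algebraic closure of a finite field of characteristic $p$,
let $\Gb$ be a connected reductive group over $\FM$ with Weyl group $W$, and
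let $F$ be an isogeny of $\Gb$ having a power which is a Frobenius
endomorphism. Let $\ell \neq p$ be a prime, $K$ a large finite extension of
$\QM_\ell$ and $\OC$ its ring of integers. We are interested in the
endomorphism algebra $\HC^\Gb$ of a Gelfand-Graev module of $\OC\Gb^F$, and in
its unipotent part $b^\Gb\HC^\Gb$, which is the endomorphism algebra of the
projective cover of the modular Steinberg module. If $(\Gb^*,F^*)$ is dual to
$(\Gb,F)$, then $K\HC^\Gb$ is the algebra of functions on the set of semisimple
classes of $\Gb^{*F^*}$. The problem is to decide which functions belong to
$\HC^\Gb$.

Bonnaf\'e and Kessar \cite{BK} approached it through two families of
homomorphisms. The first one, $\Cur_\Lb^\Gb : K\HC^\Gb \to K\HC^\Lb$, is
attached to an $F$-stable Levi subgroup $\Lb$ and extends a construction of
Curtis \cite{C}. The second one,
$\Delta^\Gb : K\HC^\Gb_{(d)} \to K\HC^\Gb_{(1)}$, is due to Curtis and Shoji
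\cite{CS}; the index $(d)$ means that $F$ has been replaced by $F^d$. They
proposed the following statement \cite[Conjecture 2]{BK}.

\bigskip

\begin{quotation}
\noindent{\bf Conjecture (Bonnaf\'e-Kessar).}
{\it
\begin{itemize}
\item[(a)] $\Cur_\Lb^\Gb(\HC^\Gb) \subset \HC^\Lb$.
\item[(b)] $\Delta^\Gb(\HC^\Gb_{(d)}) \subset \HC^\Gb_{(1)}$.
\item[(c)] When $[\Gb^{F^d}:\Gb^F]$ is prime to $\ell$, the map $\Delta^\Gb$
restricts to an isomorphism from $b^\Gb_{(d)}\HC^\Gb_{(d)}$ onto
$b^\Gb_{(1)}\HC^\Gb_{(1)}$.
\end{itemize}}
\end{quotation}

\bigskip

Their main theorem is that this holds if $\ell$ does not divide $|W|$. Since
then, $\HC^\Gb$ has been determined for general linear groups by Helm and Moss
\cite{H,HM}. For $F$ a Frobenius endomorphism, it has been identified with the
algebra spanned by the $p$-modular Brauer characters of $\Gb^{*F^*}$, first by
Li \cite{L} for $\ell \nmid |W|$, then by Li and Shotton \cite{LS} for $\ell$
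good for $\Gb$. Statements (a) and (b) follow at once in these cases. Eteve
\cite{E} has given a geometric proof of the theorem of Li and Shotton for
groups with connected centre, again for good $\ell$. The bad primes (for
instance $\ell=2$, as soon as $\Gb$ has a component not of type $A$) are left
open in these papers, and both \cite{L} and \cite{LS} express the expectation
that they need not be inverted. We confirm this, for Suzuki and Ree groups as
well.

\bigskip

\noindent{\bf Theorem A.}
{\it For every $\ell \neq p$, the algebra $\HC^\Gb$ is the $\OC$-span of the
$p$-modular Brauer characters of $\Gb^{*F^*}$. Moreover, every endomorphism of
a Gelfand-Graev module is induced by a central element of $\OC\Gb^F$.}

\bigskip

\noindent{\bf Theorem B.}
{\it The conjecture of Bonnaf\'e and Kessar holds for every $\ell \neq p$. The
hypothesis in {\rm (c)} cannot be weakened: if $\ell$ divides
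$[\Gb^{F^d}:\Gb^F]$, then the two $\OC$-algebras are not isomorphic.}

\bigskip

Theorem A is a case of Theorem \ref{main}, where $\OC$ is replaced by any
subring of $K$ containing $1/p$ and the values of the character defining the
Gelfand-Graev module. Theorem B is the union of Theorems \ref{ab} and \ref{c};
it contains \cite[Conjecture 1]{BK}. We also show that $b^\Gb\HC^\Gb$ is
determined by the fusion of $\ell$-elements in $\Gb^{*F^*}$ (Theorem
\ref{blocks}), which gives isomorphisms between groups of different
characteristics (Corollary \ref{cross}).

Our last result concerns the product $\Cur^\Gb$ of the Curtis homomorphisms
attached to the maximal tori $\Tb_w$, $w \in W$. The equality below was proved
for $\ell \nmid |W|$ in \cite[Theorem 3.7]{BK}.

\bigskip

\noindent{\bf Theorem \ref{image}.}
{\it We have
$\Cur^\Gb(\HC^\Gb)=\Cur^\Gb(K\HC^\Gb) \cap \prod_{w \in W}\OC\Tb_w^F$
if and only if some $F$-stable maximal torus of $\Gb$ contains a Sylow
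$\ell$-subgroup of $\Gb^F$.}

\bigskip

\noindent{\sc Remark -} It is asked in \cite[Remark 3.9]{BK} whether this
equality characterizes the groups with abelian Sylow $\ell$-subgroups. One
implication is thus always true, while the other fails for the Ree groups
${}^2G_2$ and $\ell=2$ (see Remark \ref{ree}).

\bigskip

The frame of the proof of Theorem A comes from earlier work. The use of
symmetrizing forms is taken from \cite{BK} and \cite{L}. The reduction to the
integrality of an average, over a Weyl group, of Green functions weighted by
weight multiplicities is that of \cite{LS}. Li and Shotton treat this average
with almost characters, and the bad primes enter through Lusztig's Fourier
matrices. Our contribution is to show that the average is, up to an arbitrarily
small $\ell$-adic error, the trace of an endomorphism of a lattice.

The first section collects known facts. The second one contains the
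integrality statement just mentioned, and the third one the description of
$\HC^\Gb$ and of its blocks. The last section is devoted to the Curtis and
Curtis-Shoji homomorphisms.

\vskip1cm

\noindent{\sc Notation -} The field $K$ is assumed to contain the roots of
unity of order $|H|$ for every finite group $H$ whose characters are used. We
fix an isomorphism $\ZM_{(p)}/\ZM \simeq \FM^\times$ and an embedding $\jmath$
of $\FM^\times$ in the multiplicative group of an algebraic closure of $K$.
Brauer characters are taken in characteristic $p$, with respect to $\jmath$.

For a finite group $H$, let $\CF_{p'}(H)$ be the algebra of $K$-valued class
functions on the set $H_{p'}$ of $p$-regular elements, and let $\Br(H)$ be its
subring of virtual Brauer characters. The irreducible Brauer characters form a
$\ZM$-basis of $\Br(H)$ and a $K$-basis of $\CF_{p'}(H)$. If $\Lambda$ is a
subring of $K$, we write $\Lambda\Br(H)$ for their $\Lambda$-span; likewise,
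$\OC\Irr H$ is the $\OC$-span of the ordinary irreducible characters. We put
$$(f,f')_H=\frac{1}{|H|}\sum_{x \in H_{p'}} f(x)f'(x).$$
The central primitive idempotent of $KH$ attached to $\chi \in \Irr H$ is
written $e_\chi$.

\section{Background}

\subsection{Tori and centralizers}
We abbreviate $G=\Gb^F$ and $G^*=\Gb^{*F^*}$; these groups have the same order,
and $G^*_{p'}$ is the set of semisimple elements of $G^*$. Let
$\Tb \subset \Bb$ be a maximal torus and a Borel subgroup of $\Gb$, both
$F$-stable. Let $\Ub$ be the unipotent radical of $\Bb$, and
$W=N_\Gb(\Tb)/\Tb$. The cocharacter lattice of a torus $\Sb$ is denoted by
$Y(\Sb)$, its character lattice by $X(\Sb)$. We choose $\delta \geqslant 1$
such that $F^\delta$ is a split Frobenius endomorphism, relative to a field
with $q^\delta$ elements. Thus $q>1$ is a real number, and $F^\delta$ acts
trivially on $W$ and as $q^\delta$ on $Y(\Tb)$.

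For $w \in W$, let $\Tb_w=x\Tb x^{-1}$, where $x^{-1}F(x)$ represents $w$.
Conjugation by $x$ turns the action of $wF$ on $\Tb$ into that of $F$ on
$\Tb_w$. If $\gamma$ is a function on the set of $F$-stable maximal tori which
is invariant under $G$-conjugation, the classification of these tori gives
\begin{equation}\label{average}
\frac{1}{|G|}\sum_{\Sb}|\Sb^F|\,\gamma(\Sb)=
\frac{1}{|W|}\sum_{w \in W}\gamma(\Tb_w).
\end{equation}
Let $\e_\Sb$ be the sign of the determinant of $F$ on $Y(\Sb)$, and let
$\e_\Gb=\e_\Tb$. Then $\e_\Gb\e_{\Tb_w}=\sgn(w)$, so $\e_\Gb\e_\Sb$ is the
usual sign of Deligne-Lusztig theory.

We shall need the following classical fact (see \cite[Lemma 2.1]{BM} and
\cite[8.4]{B}).

\begin{lem}\label{components}
If $x$ is an $\ell$-element of a connected reductive group $\Mb$ over $\FM$,
then $C_\Mb(x)/C_\Mb^\circ(x)$ is an abelian $\ell$-group.
\end{lem}

\subsection{Duality}
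Let $\Sb$ be an $F$-stable maximal torus of $\Gb$. Since
$\Sb=Y(\Sb)\otimes\FM^\times$, our choices provide a surjection
$$\exp : Y(\Sb)\otimes\ZM_{(p)} \longrightarrow \Sb$$
with kernel $Y(\Sb)$, compatible with $F$ and with conjugation. A power of $F$
acts on $Y(\Sb)$ as a positive power of $p$, so $F-1$ is invertible on
$Y(\Sb)\otimes\ZM_{(p)}$. We obtain the usual surjection
$$\kappa_\Sb : Y(\Sb) \longrightarrow \Sb^F,\qquad
y \longmapsto \exp\bigl((F-1)^{-1}y\bigr).$$
The duality between $\Gb$ and $\Gb^*$ includes an identification
$Y(\Tb)=X(\Tb^*)$. An $F^*$-stable maximal torus $\Sb^*$ of $\Gb^*$ dual to
$\Sb$ comes with an identification $Y(\Sb)=X(\Sb^*)$, deduced from this one by
conjugations in $\Gb$ and in $\Gb^*$. To $\theta \in \Irr \Sb^F$ corresponds
the element $t=t(\Sb,\theta)$ of $\Sb^{*F^*}$ such that
\begin{equation}\label{duality}
\theta(\kappa_\Sb(y))=\jmath(y(t)) \qquad\text{for all } y \in Y(\Sb),
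\end{equation}
and the $G^*$-class of $t$ depends only on $(\Sb,\theta)$; see
\cite[\S 5]{DL}.

\subsection{Central elements attached to Lusztig series}
For $s \in G^*_{p'}$, the rational series $\EC(G,s)$ consists of the
irreducible constituents of the Deligne-Lusztig characters
$R_\Sb^\Gb(\theta)$ with $t(\Sb,\theta)$ conjugate to $s$ in $G^*$. These
series form a partition of $\Irr G$, indexed by the semisimple classes $(s)$ of
$G^*$ (see \cite[\S 11]{B}). Given $f \in \CF_{p'}(G^*)$, we set
$$z_f=\sum_{(s)} f(s)\sum_{\chi \in \EC(G,s)} e_\chi.$$
The map $f \mapsto z_f$ is a homomorphism of algebras from $\CF_{p'}(G^*)$ to
the centre of $KG$. The regular character of $G$ is
$|G|_p^{-1}\sum_{(\Sb,\theta)}\e_\Gb\e_\Sb R_\Sb^\Gb(\theta)$, the sum being
over all pairs \cite[Proposition 7.5 and \S 11]{DL}. Projecting it on each
series, we find
\begin{equation}\label{zf}
z_f=\frac{1}{|G|_p}\sum_{g \in G}\Phi_f(g)\,g^{-1},
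\end{equation}
where
\begin{equation}\label{phi}
\Phi_f=\frac{1}{|G|}\sum_{(\Sb,\theta)}
\e_\Gb\e_\Sb\, f(t(\Sb,\theta))\, R_\Sb^\Gb(\theta).
\end{equation}

\subsection{The algebra $\HC^\Gb$ and its symmetrizing form}
Fix a regular linear character $\psi$ of $\Ub^F$. The Gelfand-Graev module is
$\Gamma^\Gb=\OC G e_\psi$. Its endomorphism algebra is commutative, and we
identify it with $\HC^\Gb=e_\psi\OC G e_\psi$. The module $K\Gamma^\Gb$ is
multiplicity free and has exactly one constituent in each rational series.
Therefore
\begin{equation}\label{iso K}
\CF_{p'}(G^*) \longrightarrow K\HC^\Gb,\qquad f \longmapsto z_fe_\psi
\end{equation}
is an isomorphism of $K$-algebras \cite[(1.7) and Proposition 1.8]{BK}.

Let $\tau(f)$ be $|G|_p$ times the coefficient of $1$ in $z_fe_\psi$. The next
proposition is essentially \cite[Proposition 2.2]{L}. We include a proof, which
is valid for all $F$.

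\begin{prop}[Li]\label{selfdual}
Let $\Lambda$ be a subring of $K$ containing $1/p$.
\begin{itemize}
\item[(a)] For any finite group $H$, the form $(~,~)_H$ is a perfect
$\Lambda$-valued pairing on $\Lambda\Br(H)$.
\item[(b)] If $f \in \CF_{p'}(G^*)$ satisfies $\tau(f\beta) \in \Lambda$ for
all $\beta \in \Br(G^*)$, then $f \in \Lambda\Br(G^*)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Up to a permutation of its columns, the Gram matrix of the irreducible
Brauer characters is the inverse of the Cartan matrix of $\FM H$. The
determinant of the Cartan matrix is a power of $p$ \cite[\S 16.1]{Se}.

(b) We have $\langle R_\Sb^\Gb(\theta),K\Gamma^\Gb\rangle=\e_\Gb\e_\Sb$ by
\cite[Theorem 2.3 (2)]{BK}. Hence, by \eqref{zf} and \eqref{phi},
$$\tau(f)=\langle\Phi_f,K\Gamma^\Gb\rangle
=\frac{1}{|G|}\sum_{(\Sb,\theta)}f(t(\Sb,\theta))
=\frac{1}{|G^*|}\sum_{\Sb^*}\sum_{t \in \Sb^{*F^*}}f(t).$$
Here $\Sb^*$ runs over all $F^*$-stable maximal tori of $\Gb^*$, and the last
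equality follows from \eqref{average}, applied to $\Gb$ and to $\Gb^*$. By a
theorem of Steinberg \cite[\S\S 14, 15]{St}, the number of such tori containing
$t$ is $|C_{\Gb^*}^\circ(t)^{F^*}|_p^2=\St(t)^2$, where $\St \in \Br(G^*)$ is
the restriction of the Steinberg character. So $\tau(f)=(\St^2,f)_{G^*}$ for
every $f$.

If now $f$ is as in (b), then $\St^2 f \in \Lambda\Br(G^*)$ by (a).
Multiplication by $\St^2$ preserves $\Br(G^*)$, and its eigenvalues
$\St(t)^2$ are powers of $p$. So its inverse preserves $\Lambda\Br(G^*)$.
\end{proof}

\section{Trace functions on the Weyl group}

\subsection{Definition}
A function $\gamma : W \to \ZM_\ell$ will be called a {\it trace function} if
there exist a $\ZM_\ell W$-module $M$, free of finite rank over $\ZM_\ell$, and
a $\ZM_\ell$-linear endomorphism $\varphi$ of $M$ such that
$$\varphi\, w=F(w)\,\varphi \qquad\text{and}\qquad
\gamma(w)=\Tr(w\varphi,M)$$
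for all $w \in W$. We do not require $\varphi$ to be invertible.

\begin{lem}\label{mean}
The sign character is a trace function, and so is the product of two trace
functions. If $\gamma$ is a trace function, then
$|W|^{-1}\sum_{w \in W}\gamma(w) \in \ZM_\ell$.
\end{lem}

\begin{proof}
The first assertion holds because $\sgn \circ F=\sgn$, and the second is
obtained by taking tensor products. Finally, $\varphi$ preserves the lattice
$M^W$ and commutes with the projector $|W|^{-1}\sum_w w$ of
$\QM_\ell\otimes M$. So the mean value of $\gamma$ is $\Tr(\varphi,M^W)$.
\end{proof}

\subsection{Counting weights}
Our first example is built from an operator of the kind which appears in
Dwork's trace formula \cite{Dw}.

\begin{prop}\label{weights}
Let $m : Y(\Tb) \to \ZM$ be a $W$-invariant function with finite support. Let
$z$ be an $F$-fixed element of the centre of $\Gb$, and let
$D=\exp^{-1}(z) \subset Y(\Tb)\otimes\ZM_{(p)}$. Then
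$$w \longmapsto \sum_{\lambda \in D} m(wF\lambda-\lambda)$$
is a trace function.
\end{prop}

\begin{proof}
The set $D$ is a coset of $Y(\Tb)$ which is mapped into itself by $W$ and by
$F$. The group generated by $W$ and $q^{-1}F$ acting on $Y(\Tb)\otimes\RM$ is
finite, so it preserves a Euclidean norm. Choose $r$ such that
$\|y\| \leqslant (q-1)r$ for all $y$ in the support of $m$, and let
$D_r=\{\lambda \in D : \|\lambda\| \leqslant r\}$. This is a finite $W$-stable
set. Since $\|wF\lambda-\lambda\| \geqslant (q-1)\|\lambda\|$, only the
elements of $D_r$ contribute to the sum.

Let $M$ be the permutation module with basis $(v_\lambda)_{\lambda \in D_r}$,
and put
$$\varphi(v_\lambda)=\sum_{\mu \in D_r} m(F\lambda-\mu)\,v_\mu.$$
As $m$ is $W$-invariant, the substitution $\mu=F(w)\nu$ gives
$$\varphi(v_{w\lambda})=\sum_{\nu \in D_r}m(F\lambda-\nu)\,v_{F(w)\nu}
=F(w)\varphi(v_\lambda).$$
The coefficient of $v_\lambda$ in $w\varphi(v_\lambda)$ is
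$m(F\lambda-w^{-1}\lambda)=m(wF\lambda-\lambda)$, as required.
\end{proof}

\subsection{Approximate representations}
Let $\ell^a$ be the largest power of $\ell$ dividing $|W|$. The following lemma
is proved by a classical averaging process (compare \cite{M} and \cite{K}).
What matters here is that the process commutes with automorphisms.

\begin{lem}\label{lifting}
Let $A$ be a $\ZM_\ell$-algebra, free of finite rank, let
$\sigma \in A^\times$, and let $k>2a$ be an integer. Let
$\rho : W \to A^\times$ be a map such that, for all $x$, $y \in W$,
$$\sigma\rho(x)\sigma^{-1}=\rho(F(x)) \qquad\text{and}\qquad
\rho(xy) \equiv \rho(x)\rho(y) \bmod \ell^kA.$$
Then there is a group homomorphism $\rho_\infty : W \to A^\times$ such that
$\sigma\rho_\infty(x)\sigma^{-1}=\rho_\infty(F(x))$ and
$\rho_\infty(x) \equiv \rho(x) \bmod \ell^{k-a}A$ for all $x \in W$.
\end{lem}

\begin{proof}
Put $c(x,y)=\rho(xy)-\rho(x)\rho(y) \in \ell^kA$ and
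$$\eta(x)=\frac{1}{|W|}\sum_{w \in W}c(x,w)\rho(w)^{-1} \in \ell^{k-a}A.$$
Expanding $\rho(xyw)$ in two ways yields
$$c(x,y)\rho(w)+c(xy,w)=\rho(x)c(y,w)+c(x,yw).$$
Multiply this on the right by $\rho(w)^{-1}$ and take the mean over $w$. In the
last term, we use that $\rho(w)^{-1} \equiv \rho(yw)^{-1}\rho(y)$ modulo
$\ell^kA$. We get
$$c(x,y)+\eta(xy) \equiv \rho(x)\eta(y)+\eta(x)\rho(y) \bmod \ell^{2k-a}A.$$
Let $\rho'=\rho+\eta$. It takes its values in $A^\times$, and
$$\rho'(xy)-\rho'(x)\rho'(y) \equiv -\eta(x)\eta(y) \equiv 0
\bmod \ell^{2k-2a}A.$$
The definition of $\eta$ shows that $\sigma\rho'(x)\sigma^{-1}=\rho'(F(x))$.
So $\rho'$ satisfies the hypotheses with $k$ replaced by $2k-2a>k$. By
iteration we obtain a convergent sequence, whose limit is the desired
$\rho_\infty$.
\end{proof}

\subsection{Values of Deligne-Lusztig characters}
The identity \eqref{shintani} below is familiar from the theory of Shintani
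descent (see \cite{DM}). We use it for values of $n$ such that $q^n$ is
$\ell$-adically close to $1$, so that the Hecke algebra is close to the group
algebra of $W$.

\begin{prop}\label{approximation}
Let $g \in G$ and $N \geqslant 0$. There exists a trace function $\gamma$ such
that $\gamma(w) \equiv R_{\Tb_w}^\Gb(1)(g) \bmod \ell^N$ for all $w \in W$.
\end{prop}

\begin{proof}
For $w \in W$, let $O(w)$ be the set of pairs $(x\Bb,x'\Bb)$ of points of
$\Gb/\Bb$ with $x^{-1}x' \in \Bb w\Bb$, and let
$\Xb(w)=\{\xi \in \Gb/\Bb : (\xi,F\xi) \in O(w)\}$. By
\cite[\S 1 and Proposition 3.3]{DL}, $R_{\Tb_w}^\Gb(1)(g)$ is the alternating
trace of $g$ on the spaces $H^i_c(\Xb(w),\QM_\ell)$; it is a rational integer,
hence is unchanged if $g$ is replaced by $g^{-1}$.

Fix an integer $k>2a$ with $k \geqslant N+a$. Both $g$ and $F^\delta$ induce
automorphisms of the lattices $H^i_c(\Xb(w),\ZM_\ell)/\text{torsion}$. Since
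these lattices have finite reductions modulo $\ell^k$, and almost all of them
are zero, we can choose a positive multiple $n$ of $\delta$ such that $F^n$
acts trivially on all these reductions and such that
$q^n \equiv 1 \bmod \ell^k$. Let
$$\Omega=\{\xi \in \Gb/\Bb : gF^n(\xi)=\xi\}.$$
The map $gF^n$ is a Frobenius endomorphism of $\Xb(w)$ (see the proof of
\cite[Proposition 3.3]{DL}). So Grothendieck's trace formula gives
\begin{equation}\label{lefschetz}
\begin{split}
|\Xb(w) \cap \Omega|&=\sum_i(-1)^i\Tr\bigl(gF^n,H^i_c(\Xb(w),\QM_\ell)\bigr)\\
&\equiv R_{\Tb_w}^\Gb(1)(g) \bmod \ell^k.
\end{split}
\end{equation}

By Lang's theorem we may write $g=yF^n(y)^{-1}$ with $y \in \Gb$. Translation
by $y$ is then a bijection from $(\Gb/\Bb)^{F^n}$ onto $\Omega$ which preserves
relative positions. In particular $\Omega$ is finite. Since $F(g)=g$, the
bijection $F$ of $\Gb/\Bb$ permutes $\Omega$. Let $M$ be the module of
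functions $\Omega \to \ZM_\ell$, and define operators $\sigma$ and $T_w$ on $M$
by
$$(\sigma v)(\xi)=v(F^{-1}\xi),\qquad
(T_wv)(\xi)=\sum_{\xi' \in \Omega,\ (\xi,\xi') \in O(w)}v(\xi').$$
We have $\sigma T_w\sigma^{-1}=T_{F(w)}$. As $\sigma$ sends the characteristic
function of $\xi$ to that of $F\xi$, we also have
\begin{equation}\label{shintani}
\Tr(T_w\sigma,M)=|\{\xi \in \Omega : (\xi,F\xi) \in O(w)\}|
=|\Xb(w)\cap\Omega|.
\end{equation}
Since $\Omega$ is a translate of the set of flags of the split group
$\Gb^{F^n}$, the $T_w$ satisfy Iwahori's relations: $T_wT_{w'}=T_{ww'}$ when
the lengths add up, and $T_s^2=(q^n-1)T_s+q^n$ for every simple reflection
$s$. Hence the $T_w$ are invertible over $\ZM_\ell$, and $w \mapsto T_w$ is a
group homomorphism modulo $\ell^k$.

Lemma \ref{lifting}, applied to $A=\End_{\ZM_\ell}(M)$, provides an action
$\rho_\infty$ of $W$ on $M$ such that
$\sigma\rho_\infty(w)=\rho_\infty(F(w))\sigma$ and
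$\rho_\infty(w) \equiv T_w \bmod \ell^N$. By \eqref{lefschetz} and
\eqref{shintani}, the function $\gamma(w)=\Tr(\rho_\infty(w)\sigma,M)$ has the
required property.
\end{proof}

\begin{theo}\label{integrality}
For every trace function $\gamma$ and every $g \in G$,
$$\frac{1}{|W|}\sum_{w \in W}\gamma(w)\,R_{\Tb_w}^\Gb(1)(g) \in \ZM_\ell.$$
\end{theo}

\begin{proof}
By Proposition \ref{approximation} with $N=a$, this number differs by an
element of $\ZM_\ell$ from the mean value of a product of two trace functions.
Now apply Lemma \ref{mean}.
\end{proof}

\section{Brauer characters of the dual group}

\subsection{Integrality of $z_f$}
We first consider Brauer characters which come from the algebraic group
$\Gb^*$. The computation leading to \eqref{green} is that of Li and Shotton
\cite{LS}, whose function $\tilde\tau(\,\cdot\,,f)$ is our $\Phi_f$.

\begin{prop}\label{rational}
Let $f$ be the Brauer character of the restriction to $G^*$ of a finite
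dimensional rational $\Gb^*$-module $V$. Then $z_f \in \ZM[1/p]G$.
\end{prop}

\begin{proof}
The weight multiplicities of $V$ form a $W$-invariant function on
$X(\Tb^*)=Y(\Tb)$. Transporting it by conjugation, we get a function
$m_\Sb : Y(\Sb) \to \ZM$ for every maximal torus $\Sb$ of $\Gb$, which does not
depend on the conjugating element. If $\Sb$ is $F$-stable and $x \in \Sb^F$,
put
\begin{equation}\label{aS}
a_\Sb(x)=\sum_{y \in \kappa_\Sb^{-1}(x)}m_\Sb(y)
=\sum_{\lambda \in \exp^{-1}(x)}m_\Sb(F\lambda-\lambda).
\end{equation}
This integer depends only on the $G$-orbit of the pair $(\Sb,x)$. By
\eqref{duality}, we have $f(t(\Sb,\theta))=\sum_{x}a_\Sb(x)\theta(x)$. So, by
the orthogonality relations,
$$\sum_{\theta \in \Irr\Sb^F}f(t(\Sb,\theta))\,\theta(x)
=|\Sb^F|\,a_\Sb(x^{-1}).$$

Let $g \in G$ have Jordan decomposition $g=su$, and let $\Cb=C_\Gb^\circ(s)$.
Then $u \in \Cb^F$, the element $s$ lies in the centre of $\Cb$, and the
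maximal tori of $\Cb$ are the maximal tori of $\Gb$ containing $s$. The
character formula \cite[Theorem 4.2]{DL} reads
$$R_\Sb^\Gb(\theta)(g)=\frac{1}{|\Cb^F|}
\sum_{h \in G,\ s \in h\Sb h^{-1}}
R_{h\Sb h^{-1}}^\Cb(1)(u)\,\theta(h^{-1}sh).$$
We insert this in \eqref{phi} and sum over $\theta$. Each $F$-stable maximal
torus of $\Cb$ is equal to $h\Sb h^{-1}$ for exactly $|G|$ pairs $(\Sb,h)$, so
$$\Phi_f(g)=\frac{1}{|\Cb^F|}\sum_{\Sb \subset \Cb}
\e_\Gb\e_\Sb\,|\Sb^F|\,a_\Sb(s^{-1})\,R_\Sb^\Cb(1)(u).$$
Let $\Tb'$ be an $F$-stable maximal torus of an $F$-stable Borel subgroup of
$\Cb$, let $W'=N_\Cb(\Tb')/\Tb'$, and let $\Tb'_w$ ($w \in W'$) be the
corresponding tori of $\Cb$. By \eqref{average}, applied to $\Cb$,
\begin{equation}\label{green}
\Phi_f(g)=\frac{\e_\Gb\e_\Cb}{|W'|}\sum_{w \in W'}
\sgn(w)\,a_{\Tb'_w}(s^{-1})\,R_{\Tb'_w}^\Cb(1)(u).
\end{equation}
The torus $\Tb'_w$ is conjugate to $\Tb'$ by an element of $\Cb$, which fixes
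$s$. So \eqref{aS} becomes
$$a_{\Tb'_w}(s^{-1})=\sum_{\lambda}m_{\Tb'}(wF\lambda-\lambda),$$
where $\lambda$ runs over the preimage of $s^{-1}$ in
$Y(\Tb')\otimes\ZM_{(p)}$. By Proposition \ref{weights} and Lemma \ref{mean},
$w \mapsto \sgn(w)a_{\Tb'_w}(s^{-1})$ is a trace function on $W'$. Theorem
\ref{integrality}, applied to $\Cb$, now shows that $\Phi_f(g) \in \ZM_\ell$.

The right-hand side of \eqref{green} is a rational number which does not depend
on $\ell$, and the argument applies to every prime other than $p$. So
$\Phi_f(g) \in \ZM[1/p]$, and we conclude by \eqref{zf}.
\end{proof}

To reach all Brauer characters, we use the following well-known form of
Steinberg's restriction theorem.

\begin{lem}\label{steinberg}
If the derived group $\Db$ of $\Gb^*$ is simply connected, then every simple
$\FM G^*$-module $M$ is the restriction of a rational $\Gb^*$-module.
\end{lem}

\begin{proof}
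By \cite[\S 13]{St}, a simple $\FM\Db^{F^*}$-submodule of $M$ extends to a
simple rational $\Db$-module. Extending its highest weight, we extend it
further to a rational $\Gb^*$-module $V$. The group $G^*/\Db^{F^*}$ is a finite
subgroup of the torus $\Gb^*/\Db$. So it has an eigenvector in the non-zero
space $\Hom_{\Db^{F^*}}(V,M)$, and the corresponding linear character extends
to a rational character $\chi$ of $\Gb^*/\Db$. This eigenvector is a non-zero
homomorphism $V \otimes \chi \to M$ between simple $\FM G^*$-modules.
\end{proof}

\begin{theo}\label{centre}
If $f \in \Br(G^*)$, then $z_f \in \ZM[1/p]G$.
\end{theo}

\begin{proof}
If the derived group of $\Gb^*$ is simply connected, this follows from
Proposition \ref{rational} and Lemma \ref{steinberg}. As in \cite{LS}, we
reduce to this case by a regular embedding.

Let $Q \subset X(\Tb)$ be the root lattice, and let $\Zb$ be the
scheme-theoretic centre of $\Gb$, that is, the subgroup scheme of $\Tb$ with
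character group $X(\Tb)/Q$. Since $F$ maps $Q$ into itself, it induces an
isogeny of $\Gbt=(\Gb\times\Tb)/\Zb$, where $\Zb$ is embedded antidiagonally,
and a power of this isogeny is a Frobenius endomorphism. The character lattice
of the maximal torus $(\Tb\times\Tb)/\Zb$ is
$\{(x,x') \in X(\Tb)^2 : x-x' \in Q\}$. Its quotient by the root lattice
$Q \times 0$ is isomorphic to $X(\Tb)$, hence torsion free. So
$i : \Gb \to \Gbt$ is a regular embedding, and the derived group of $\Gbt^*$ is
simply connected.

Let $i^* : \Gbt^{*F^*} \to G^*$ be the dual homomorphism. Then
$f \circ i^* \in \Br(\Gbt^{*F^*})$, so $z_{f \circ i^*} \in \ZM[1/p]\Gbt^F$. If
$\tilde\chi \in \EC(\Gbt^F,\tilde s)$, all the constituents of the restriction
of $\tilde\chi$ to $G$ lie in $\EC(G,i^*(\tilde s))$
\cite[Proposition 11.7]{B}. Thus $z_f$ and $z_{f\circ i^*}$ act by the same
scalar on each simple $K\Gbt^F$-module. They are therefore equal, and
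$z_f \in KG \cap \ZM[1/p]\Gbt^F=\ZM[1/p]G$.
\end{proof}

\subsection{Description of $\HC^\Gb$}
Theorem A is the case $\Lambda=\OC$ of the next result.

\begin{theo}\label{main}
Let $\Lambda$ be a subring of $K$ containing $1/p$ and the values of $\psi$.
For $f \in \CF_{p'}(G^*)$, the following are equivalent:
\begin{itemize}
\item[(1)] $f \in \Lambda\Br(G^*)$;
\item[(2)] $z_f \in \Lambda G$;
\item[(3)] $z_fe_\psi \in \Lambda G$.
\end{itemize}
Consequently, $f \mapsto z_fe_\psi$ is an isomorphism of $\Lambda$-algebras
$$\Lambda\Br(G^*) \stackrel{\sim}{\longrightarrow} e_\psi\Lambda Ge_\psi,$$
and the homomorphism $z \mapsto ze_\psi$ from the centre of $\Lambda G$ to
$e_\psi\Lambda Ge_\psi$ is a split surjection of algebras.
\end{theo}

\begin{proof}
Theorem \ref{centre} shows that (1) implies (2), and (2) implies (3) because
$e_\psi \in \Lambda G$. Assume (3), and let $\beta \in \Br(G^*)$. By Theorem
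\ref{centre} again, $z_{f\beta}e_\psi=z_\beta z_fe_\psi \in \Lambda G$, so
$\tau(f\beta) \in \Lambda$. Proposition \ref{selfdual} (b) now gives (1). The
remaining assertions follow from \eqref{iso K}, since
$e_\psi\Lambda Ge_\psi=K\HC^\Gb \cap \Lambda G$.
\end{proof}

\begin{rema}
Taking for $\Lambda$ the ring generated by $1/p$ and the values of $\psi$, and
extending scalars, we obtain the main theorem of \cite{LS} over
$\overline{\ZM}[1/p]$. Assume that $F$ is a Frobenius endomorphism and that the
derived group of $\Gb^*$ is simply connected. Then Li
\cite[Theorem 3.13]{L} has identified $\Br(G^*)$ with the ring of functions on
the scheme $(\Tb^\vee/\!/W)^{F^\vee}$, where $\Tb^\vee$ is the dual torus over
$\ZM$. So this ring describes $\HC^\Gb$ at bad primes too. Let us mention that
Eteve \cite{E} constructs, by categorical traces, a homomorphism from the
$\ell$-adic version of this ring to the centre of the group algebra. The map
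$f \mapsto z_f$ plays the same role here; we do not use his construction.
\end{rema}

\subsection{Truncation at blocks}
If $H$ is a finite group with Sylow $\ell$-subgroup $P$, we set
$$\RC_\ell(H)=\{\phi \in \OC\Irr P : \phi(x)=\phi(y)
\text{ if $x$ and $y$ are conjugate in $H$}\}.$$
If $s \in H$ has order prime to $p\ell$, let $1_s \in \CF_{p'}(H)$ be the
characteristic function of the set of elements whose $\ell'$-part is conjugate
to $s$. The next lemma is a variant of the usual proof of Brauer's induction
theorem \cite[\S 10]{Se}.

\begin{lem}\label{brauer}
Let $s \in H$ have order prime to $p\ell$, let $P$ be a Sylow $\ell$-subgroup
of $C_H(s)$ and let $E=\langle s\rangle \times P$.
\begin{itemize}
\item[(a)] The function $1_s$ belongs to the ideal $\Ind_E^H(\OC\Irr E)$ of
$\OC\Br(H)$.
\item[(b)] Sending $f$ to the function $x \mapsto f(sx)$ on $P$ defines an
isomorphism of algebras $1_s\OC\Br(H) \simeq \RC_\ell(C_H(s))$.
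\end{itemize}
\end{lem}

\begin{proof}
As $E$ is a $p'$-group, $\OC\Br(E)=\OC\Irr E$, and the set in (a) is indeed an
ideal. Every element of the support of $1_s$ is conjugate to some $sx$ with
$x \in P$, and $sx$ and $sy$ are conjugate in $H$ if and only if $x$ and $y$
are conjugate in $C_H(s)$. It follows that the map in (b) is well defined and
injective.

For $\phi \in \OC\Irr P$, let $\phi'$ be the function on $E$ which vanishes
outside $sP$ and satisfies $\phi'(sx)=\phi(x)$. It lies in $\OC\Irr E$ because
the order $o(s)$ of $s$ is invertible in $\OC$. Let $u=\Ind_E^H 1'$. This
function vanishes outside the support of $1_s$. For $x \in P$, the number
$o(s)u(sx)$ counts the fixed points of $x$ on $C_H(s)/P$, so it is prime to
$\ell$. If $c_1,\dots,c_r \in \OC^\times$ are the non-zero values of $u$, then
$$1_s=1-\prod_{i=1}^r(1-c_i^{-1}u)=uv$$
for some $v \in \OC[u] \subset \OC\Br(H)$. This proves (a).

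Finally, let $\phi \in \RC_\ell(C_H(s))$, and let $f \in 1_s\CF_{p'}(H)$ be
defined by $f(sx)=\phi(x)$. Then $\Ind_E^H\phi'=fu$, so
$f=v\Ind_E^H\phi'$ belongs to $\OC\Br(H)$.
\end{proof}

For $s \in G^*$ of order prime to $p\ell$, the element $b_s^\Gb=z_{1_s}$ is the
central idempotent of $\OC G$ introduced by Brou\'e and Michel \cite{BM}. In
particular $b^\Gb=b_1^\Gb$ is the sum of the unipotent block idempotents.
Theorem \ref{main} and Lemma \ref{brauer} give:

\begin{theo}\label{blocks}
We have $b_s^\Gb\HC^\Gb \simeq \RC_\ell(C_{G^*}(s))$. In particular,
$b^\Gb\HC^\Gb \simeq \RC_\ell(G^*)$.
\end{theo}

If a Sylow $\ell$-subgroup $P$ of $G^*$ is abelian, then
$\RC_\ell(G^*)=(\OC\Irr P)^{N_{G^*}(P)}$ by Burnside's fusion theorem. So
Theorem \ref{blocks} is the general form of \cite[Theorem 3.13]{BK}.

\begin{coro}\label{cross}
Let $\mathbb{G}$ be a split connected reductive group scheme over $\ZM$. Let
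$q$ and $q'$ be powers of two primes, possibly distinct, both different from
$\ell$. If $q$ and $q'$ generate the same closed subgroup of
$\ZM_\ell^\times$, then the unipotent parts of the Gelfand-Graev endomorphism
algebras of $\mathbb{G}(\FM_q)$ and $\mathbb{G}(\FM_{q'})$ are isomorphic
$\OC$-algebras.
\end{coro}

\begin{proof}
Let $\mathbb{G}^*$ be the dual group scheme. Under our hypothesis, there is a
fusion preserving isomorphism between Sylow $\ell$-subgroups of
$\mathbb{G}^*(\FM_q)$ and $\mathbb{G}^*(\FM_{q'})$, by a theorem of Broto,
M{\o}ller and Oliver \cite[Theorem A (a)]{BMO}. Now apply Theorem \ref{blocks}.
\end{proof}

\section{The Curtis and Curtis-Shoji homomorphisms}

From now on we identify $K\HC^\Gb$ with $\CF_{p'}(G^*)$ by \eqref{iso K}, so
that $\HC^\Gb=\OC\Br(G^*)$. We do the same for the Levi subgroups of $\Gb$ and
for the powers of $F$. We fix $d \geqslant 1$ and write
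$G^*_d=\Gb^{*F^{*d}}$.

\subsection{Definition over $\OC$}
Let $\Lb$ be an $F$-stable Levi complement of a parabolic subgroup of $\Gb$
(the parabolic subgroup need not be $F$-stable), and let
$\Lb^* \subset \Gb^*$ be dual to $\Lb$. By its definition
\cite[\S 2.1]{BK}, $\Cur_\Lb^\Gb$ is the restriction of class functions from
$G^*$ to $\Lb^{*F^*}$. By \cite[Corollary 4.3]{BK}, $\Delta^\Gb$ is the
restriction of class functions from $G_d^*$ to $G^*$. Brauer characters
restrict to Brauer characters, so Theorem \ref{main} yields statements (a) and
(b) of the conjecture:

\begin{theo}\label{ab}
We have $\Cur_\Lb^\Gb(\HC^\Gb) \subset \HC^\Lb$ and
$\Delta^\Gb(\HC^\Gb_{(d)}) \subset \HC^\Gb_{(1)}$.
\end{theo}

\subsection{The unipotent parts}
The following lemma is obtained in the proof of \cite[Corollary 4.6]{BK} under
an additional hypothesis on the action of $F$ on the centre of $\Gb$. That
hypothesis can be dropped.

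\begin{lem}\label{fusion}
Assume that $\ell \nmid d$. If two $\ell$-elements of $G^*$ are conjugate in
$G_d^*$, then they are conjugate in $G^*$.
\end{lem}

\begin{proof}
Write them as $x$ and $gxg^{-1}$, with $g \in G_d^*$. By Lemma
\ref{components}, $A=C_{\Gb^*}(x)/C^\circ_{\Gb^*}(x)$ is an abelian
$\ell$-group. Let $\bar A$ be its largest quotient on which $F^*$ acts
trivially. The element $c=g^{-1}F^*(g)$ centralizes $x$, and
$$c\,F^*(c)\cdots F^{*(d-1)}(c)=g^{-1}F^{*d}(g)=1.$$
So the image of $c$ in $\bar A$ has order dividing $d$, and is therefore
trivial. This means that, after multiplying $g$ on the right by an element of
$C_{\Gb^*}(x)$, we may assume that $g^{-1}F^*(g) \in C^\circ_{\Gb^*}(x)$. By
Lang's theorem, $g^{-1}F^*(g)=h^{-1}F^*(h)$ for some
$h \in C^\circ_{\Gb^*}(x)$. Then $gh^{-1}$ belongs to $G^*$ and conjugates $x$
to $gxg^{-1}$.
\end{proof}

\begin{theo}\label{c}
The following are equivalent:
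\begin{itemize}
\item[(1)] $[\Gb^{F^d}:\Gb^F]$ is prime to $\ell$;
\item[(2)] $\Delta^\Gb$ restricts to an isomorphism
$b^\Gb_{(d)}\HC^\Gb_{(d)} \to b^\Gb_{(1)}\HC^\Gb_{(1)}$;
\item[(3)] the $\OC$-algebras $b^\Gb_{(d)}\HC^\Gb_{(d)}$ and
$b^\Gb_{(1)}\HC^\Gb_{(1)}$ are isomorphic.
\end{itemize}
\end{theo}

\begin{proof}
Let $P$ be a Sylow $\ell$-subgroup of $G^*$. Assume (1). Then $P$ is also a
Sylow $\ell$-subgroup of $G^*_d$. Through the isomorphisms of Theorem
\ref{blocks}, which are given by restriction to $P$, the map in (2) becomes the
inclusion $\RC_\ell(G^*_d) \subset \RC_\ell(G^*)$ of subalgebras of
$\OC\Irr P$. If $P=1$, both are equal to $\OC$. Otherwise $\ell$ divides
$|\Gb^F|$ but not $[\Gb^{F^d}:\Gb^F]$, and this forces $\ell \nmid d$
\cite[Lemma 4.8]{BK}. The inclusion is then an equality by Lemma \ref{fusion}.
So (1) implies (2), which clearly implies (3).

To show that (3) implies (1), it is enough to recover $|P|$ from the
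$\OC$-algebra $A=\RC_\ell(G^*)$; the same recipe then applies to $G_d^*$. The
product of $|P|$ and any $\OC$-valued class function on $P$ lies in
$\OC\Irr P$. So the integral closure $\tilde A$ of $\OC$ in $K \otimes A$
consists of all functions $P \to \OC$ which take equal values on
$G^*$-conjugate elements, and $|P|\tilde A \subset A$. Conversely, let
$c \in \OC$ satisfy $c\tilde A \subset A$. Then $A$ contains the function with
value $c$ at $1$ and $0$ elsewhere, in which the trivial character has
coefficient $c/|P|$. Hence $|P|\OC$ is the annihilator in $\OC$ of
$\tilde A/A$.
\end{proof}

\subsection{The image of $\Cur^\Gb$}
Let $\Tb_w^* \subset \Gb^*$ be dual to $\Tb_w$ and let $T_w^*=\Tb_w^{*F^*}$.
Then $\OC\Tb_w^F=\HC^{\Tb_w}=\OC\Irr T_w^*$, and
$\Cur^\Gb=(\Cur_{\Tb_w}^\Gb)_{w \in W}$ is the product of the restriction maps
to the groups $T_w^*$. It is injective, since each semisimple element of $G^*$
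is conjugate to an element of one of them.

\begin{theo}\label{image}
We have
$$\Cur^\Gb(\HC^\Gb)=\Cur^\Gb(K\HC^\Gb) \cap \prod_{w \in W}\OC\Tb_w^F$$
if and only if some $F$-stable maximal torus of $\Gb$ contains a Sylow
$\ell$-subgroup of $\Gb^F$.
\end{theo}

\begin{proof}
The equality says that the injection
$\OC\Br(G^*) \to \prod_w\OC\Irr T_w^*$ has a torsion free cokernel or,
equivalently, that its transpose is surjective. By Proposition \ref{selfdual}
(a) and Frobenius reciprocity, this transpose is the sum of the induction maps.
So the equality holds if and only if the ideal
$$I=\sum_{w \in W}\Ind_{T_w^*}^{G^*}(\OC\Irr T_w^*)$$
of $\OC\Br(G^*)$ contains $1$. On the other hand
$[G:\Tb_w^F]=[G^*:T_w^*]$, so the second condition says that one of the indices
$[G^*:T_w^*]$ is prime to $\ell$. If $1 \in I$, we see that this is the case by
evaluating at the identity element.

Conversely, assume that one of these indices is prime to $\ell$. Let
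$s \in G^*$ have order prime to $p\ell$, and let $P=\{x_1,\dots,x_r\}$ be a
Sylow $\ell$-subgroup of $C_{G^*}(s)$. By Sylow's theorem, $P$ lies in a
maximal torus $\Sb^*$ of $\Gb^*$. Put $\Mb_0=\Gb^*$ and
$\Mb_i=C^\circ_{\Mb_{i-1}}(x_i)$. By induction on $i$, the group $\Mb_i$ is
connected, reductive and $F^*$-stable, it contains $\Sb^*$ (hence $P$), and it
contains $s$; the last point follows from Lemma \ref{components}, as the order
of $s$ is prime to $\ell$. Choose an $F^*$-stable maximal torus of $\Mb_r$
containing $s$. It is a maximal torus of $\Gb^*$, and it contains $P$, which is
central in $\Mb_r$. So $\langle s\rangle\times P$ is $G^*$-conjugate to a
subgroup of some $T_w^*$, and $1_s \in I$ by Lemma \ref{brauer} (a). Summing
over the classes of such elements $s$, we get $1 \in I$.
\end{proof}

\begin{rema}\label{ree}
By Theorem \ref{image}, the equality forces the Sylow $\ell$-subgroups of
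$\Gb^F$ to be abelian. The converse is false. The Sylow $2$-subgroups of
${}^2G_2(3^{2n+1})$ are elementary abelian of order $8$, so they do not embed
in a torus of rank $2$. For simple $\Gb$ there is no other counterexample:
by \cite[\S 3]{EM}, in all other cases an abelian Sylow $\ell$-subgroup is
contained in an $F$-stable torus.
\end{rema}

\end{document}
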